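\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\Gb}{\overline G}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\otree}{\mathfrak t}

\title{The intersection of two function fields in one variable\\ is computable in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two subfields of finite index in a function field in one variable may
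or may not share a non-constant element. If they do, a search will find
one, but one needs to know when to stop searching. We show that over a
finitely generated field of characteristic zero, the index of the
intersection is either infinite or bounded by a computable function of
the two indices, the genus, and the degree of the constant field. Hence
the intersection can be computed, and one can decide whether a quadrant
walk with arbitrary steps has a finite orbit. We also decide whether two
polynomials over a finite field have a common composite. One step of the proof
is phrased using an analogue of the labeled orbit tree of Klimann,
Picantin, and Savchuk for Mealy automata.
\end{abstract}

\section{Algebraic correspondences and the intersection problem}

Poncelet's closure theorem and Ritt's work on composite polynomials
lead to a common question, studied by Fried in 1978~\cite{Fried}:
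\begin{center}
\emph{When do two subfields \(K_1,K_2\) of finite index in a function field \(L\)\\
in one variable share a non-constant element?}
\end{center}

The algorithmic form of this question is the \emph{intersection
problem}. If \(L=k(x,y)\) is defined by an irreducible polynomial
\(P(x,y)\), with \(K_1=k(x)\) and \(K_2=k(y)\), it asks whether \(P\)
divides the numerator of \(f(x)-g(y)\) for some non-constant rational
functions \(f\) and~\(g\). The same problem occurs in the enumeration of
lattice walks in a quadrant. There the steps are encoded by a Laurent
polynomial \(P(x,y)\) involving both variables. The \emph{orbit} of the
model consists of the pairs that can be reached from \((x,y)\) by
changing one coordinate at a time while keeping the value of~\(P\), and
the main methods of solution require this orbit to be
finite~\cite{BBM,BH}.

Several cases are understood. In characteristic zero, the least common
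composite of two polynomials, if there is one, has as its degree the
least common multiple of their degrees; see~\cite{BWZ}. Buchacher,
Kauers, and Pogudin~\cite{BKP} decide whether \(P\) divides some
\(f(x)-g(y)\) with \emph{polynomial} \(f\) and~\(g\). If both extensions
\(L/K_i\) are Galois, the question is whether a group of automorphisms
of a curve is finite. This covers walks with small steps, where Mazur's
theorem bounds the size of a finite orbit~\cite{JTZ}. In the general
case, Bostan, Bousquet-M\'elou, and Melczer~\cite{BBM} give a procedure
that halts on finite orbits, together with sufficient conditions for an
orbit to be infinite, and Buchacher~\cite{Bu} gives a semi-algorithm
for rational \(f\) and~\(g\). We know of no earlier procedure that halts
on every input. We obtain one from the following bound, which does not
depend on the heights of the coefficients.

\begin{theorem}\label{thm-zero}
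There is a computable function \(C\) with the following property. Let
\(L\) be a function field in one variable over
\(k_0=\Q(t_1,\dots,t_r)\), where \(r\geq0\), and let \(K_1,K_2\) be
fields between \(k_0\) and~\(L\). Suppose that \([L:K_1]\), \([L:K_2]\),
the genus of~\(L\), and the degree over~\(k_0\) of the constant field
of~\(L\) are all at most~\(n\). Then either \(K_1\cap K_2\) is algebraic
over~\(k_0\), or \([L:K_1\cap K_2]\leq C(n)\).
\end{theorem}

\begin{corollary}\label{cor-algo}
There is an algorithm which, given such fields, computes
\(K_1\cap K_2\). In particular, it is decidable whether a quadrant model
with rational weights has a finite orbit, and the size of a finite orbit
is bounded in terms of the length of the longest step alone.
\end{corollary}

In positive characteristic the problem is already difficult for
polynomials. Beals, Wetherell, and Zieve~\cite{BWZ} give criteria for
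the existence of a common composite, and examples in which its degree
far exceeds the least common multiple. Our method bounds this degree.

\begin{theorem}\label{thm-finite}
There is a computable function \(C'\) such that any two non-constant
polynomials \(f,g\in\F_q[x]\) of degree at most~\(n\) which have a
non-constant common composite \(u\circ f=v\circ g\) have one of degree
at most \(C'(n,q)\). The existence of a common composite is therefore
decidable over finite fields.
\end{theorem}

One step adapts a finiteness criterion from automaton groups. Klimann, Picantin, and
Savchuk~\cite{KPS} arrange the connected components of the powers of a
reversible Mealy automaton in a tree, and label each edge by the ratio
of two sizes. These labels are positive integers that vary
monotonically, so they can change only a few times. Moreover, bounded
components force the generated group to be finite. The iterated fibre
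products of a correspondence give a tree of the same kind, and bounded
components now give a finite group acting on a curve of bounded genus.
We then argue by induction: on passing to a normal
quotient, either the tree is unchanged or the sum of the labels below
each vertex drops. This reduces the problem to a bounded number of
drops, each caused by a single minimal normal subgroup of a monodromy
group, and we control that subgroup through ramification.

Normal quotients are a standard tool for vertex-transitive graphs;
see~\cite{PSV}. The use of the Riemann--Hurwitz formula to restrict
composition factors goes back to Guralnick and Thompson~\cite{GT}. The
classification of finite simple groups is needed only for
Theorem~\ref{thm-finite}.

Section~\ref{sec-basic} fixes the notation and lists the results that
we quote. Section~\ref{sec-tree} introduces the labeled orbit tree and
its behavior under quotients. Section~\ref{sec-normal} deals with
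minimal normal subgroups having few orbits. Section~\ref{sec-main}
brings in ramification and proves the statements above.

\section{Basic notions}\label{sec-basic}

\subsection{Function fields}

All function fields are in one variable, and all curves are smooth and
projective. A field has \emph{size at most~\(n\)} if it is finite with
at most \(n\) elements, or if it is an extension of degree at most~\(n\)
of some \(\Q(t_1,\dots,t_r)\). A quantity is \emph{bounded} if it is at
most a computable function of~\(n\) and of the other parameters that we
name. A field of bounded size contains a bounded number of roots of
unity, and its extensions of bounded degree have bounded size.

We need three known results.

\begin{proposition}[Castelnuovo; see~{\cite[Section~3.11]{St}}]\label{prop-cast}
Let \(E=E_1E_2\), where \(E,E_1,E_2\) are function fields with the same
perfect constant field, of genera \(g,g_1,g_2\). Put \(n_i=[E:E_i]\).
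Then \(g\leq n_1g_1+n_2g_2+(n_1-1)(n_2-1)\).
\end{proposition}

\begin{proposition}\label{prop-aut}
Let \(E\) be a function field of genus at most~\(n\) whose constant
field~\(k\) has size at most~\(n\). Every finite group of
\(k\)-automorphisms of~\(E\) has bounded order.
\end{proposition}

\begin{proof}
In genus at least~2, this follows from the explicit bounds of Hurwitz in
characteristic zero and of Stichtenoth~\cite{St73} in positive
characteristic.

In genus~0, the group embeds in \(\mathrm{PGL}_2(k')\) with
\([k':k]\leq2\). This settles the case of a finite field. In
characteristic zero the group is cyclic, dihedral, or of order at
most~60, and an element of order~\(m\) gives a primitive \(m\)-th root of
unity of degree at most~2 over~\(k'\).

In genus~1, a subgroup of index at most~24 consists of translations by
\(k\)-rational torsion points of the Jacobian. Over a finite field,
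Hasse's bound applies. Over a number field, Merel's theorem~\cite{Merel},
made explicit by Parent~\cite{Parent}, bounds the torsion in terms of
the degree. Over an extension of \(\Q(t_1,\dots,t_r)\), give the \(t_i\)
rational values at which the reduction is good. The torsion then injects
into that of an elliptic curve over a number field of degree at
most~\(n\).
\end{proof}

\begin{proposition}\label{prop-simple}
A non-abelian finite simple group has order bounded in terms of~\(m\) if
\begin{enumerate}[(i)]
\item it embeds in \(\mathrm{GL}_m(\mathbb C)\), or
\item all prime divisors of its order are at most~\(m\).
\end{enumerate}
\end{proposition}

Part~(i) follows from Jordan's theorem on finite linear groups, with
Schur's explicit bound. Part~(ii) is a standard consequence of the
classification: one uses Bertrand's postulate for the alternating groups
and Zsigmondy's theorem for the groups of Lie type.

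\subsection{Framed extensions}

Graphs are finite and simple. We write \(B(v,r)\) for a closed ball; in
a graph of valency at most~\(n\) it has at most \((n+1)^r\) vertices. An
\emph{arc} is an ordered pair of adjacent vertices. For a set \(A\) of
vertices, \(\partial A\) is the set of edges with exactly one end
in~\(A\).

Let \(K/F\) be a finite separable extension of function fields with the
same constant field~\(k\), and let \(X\to W\) be the corresponding map
of curves. Let \(E\) be its Galois closure and \(G=\Gal(E/F)\). The
group \(G\) acts faithfully and transitively on the set \(V\) of
\(F\)-embeddings of \(K\) in~\(E\). We put \(\nu=|V|=[K:F]\) and denote
the inclusion by \(o\in V\), so that the stabilizer \(G_o\) is
\(\Gal(E/K)\). The normal subgroup \(\Gb=\Gal(E\kb/F\kb)\) of~\(G\) is
also transitive on~\(V\).

\begin{definition}
A \emph{frame} for \(K/F\) is a connected \(G\)-invariant graph
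\(\Lambda\) with vertex set~\(V\). The framed extension has \emph{size
at most~\(n\)} if the following conditions hold:
\begin{enumerate}[(i)]
\item the size of~\(k\), the genus of~\(K\), and the valency \(d\)
of~\(\Lambda\) are at most~\(n\);
\item if \(k\) is finite, some fibre of \(X(\kb)\to W(\kb)\) has at most
\(n\) points.
\end{enumerate}
\end{definition}

Our aim is to bound \(\nu\) in terms of the size. Intersections give
rise to frames in the following way; no assumption on constant fields is
needed for this lemma.

\begin{lemma}\label{lem-frame}
Let \(K/F\) be finite and separable, with \(F=K_1\cap K_2\) for two
subfields \(K_i\) of~\(K\). Join two distinct elements of~\(V\) when
they agree on~\(K_1\) or on~\(K_2\). The resulting graph is
\(G\)-invariant and connected, and its valency is less than
\([K:K_1]+[K:K_2]\).
\end{lemma}

\begin{proof}
Only connectedness needs proof. Each element of \(\Gal(E/K_i)\) sends
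\(o\) to itself or to a neighbor, so it preserves the component
of~\(o\). The two groups \(\Gal(E/K_i)\) generate~\(G\), because their
common fixed field is~\(F\).
\end{proof}

\subsection{Terminology on ramification}\label{sec-ram}

The \(G\)-set of arcs of a frame corresponds to a curve \(Z\) over~\(k\),
possibly disconnected, with two separable maps
\(p_1,p_2\colon Z\to X\) of degree~\(d\). The function field of each
component of \(Z_{\kb}\) is generated by the two pullbacks of \(K\kb\).

For every \(w\in W(\kb)\), fix a place of \(E\kb\) above~\(w\), with
inertia group \(I=I_w\leq\Gb\). The points of \(X(\kb)\) above~\(w\)
correspond to the orbits of \(I\) on~\(V\). We denote their number
by~\(c_w\). The length \(e_x\) of the orbit corresponding to~\(x\) is the
ramification index of \(x\) over~\(W\). In the same way, the points of
\(Z(\kb)\) above~\(w\) correspond to the orbits of \(I\) on arcs. At the
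point given by an arc \((u,v)\), the ramification indices of \(p_1\)
and~\(p_2\) are \([I_u:I_u\cap I_v]\) and \([I_v:I_u\cap I_v]\), where
\(I_u\) and \(I_v\) are the stabilizers in~\(I\). In particular:
\begin{equation}\label{eq-ratio}
\text{if two orbits \(x,x'\) are adjacent, then }e_x/e_{x'}=r'/r
\text{ for some integers }1\leq r,r'\leq d.
\end{equation}
For a framed extension of size at most~\(n\), the Riemann--Hurwitz
formula gives \(\sum_w(\nu-c_w)\leq2\nu+2n\) in every characteristic.
Hence
\begin{equation}\label{eq-few}
\text{at most \(4n+4\) points \(w\) satisfy \(c_w\leq\nu/2\).}
\end{equation}

\textbf{In what follows, \((K/F,\Lambda)\) is a framed extension of size
at most~\(n\).}

\section{The labeled orbit tree of a frame}\label{sec-tree}

We adapt the construction of~\cite[Section~4]{KPS}, with walks in
\(\Lambda\) in place of words over the states of an automaton.

\begin{definition}
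The vertices of the \emph{labeled orbit tree} \(\otree(\Lambda)\) are
the orbits of \(G_o\) on the walks \((v_0,\dots,v_m)\) in~\(\Lambda\)
with \(v_0=o\). The \emph{weight} of an orbit is its cardinality. An
edge joins the orbit of \((v_0,\dots,v_m)\) to that of
\((v_0,\dots,v_m,v_{m+1})\), and its \emph{label} is the second weight
divided by the first.
\end{definition}

The weight of the orbit of \((v_0,\dots,v_m)\) is the degree over~\(K\)
of the compositum \(v_0(K)\cdots v_m(K)\). The vertices of the tree are
thus the components of the iterated fibre products of \(Z\) over~\(X\).

Since \(G\) is transitive, a walk with any starting point also
represents a vertex of the tree, together with the edge above it. As
in~\cite{KPS}, the edge represented by \((v_0,\dots,v_{m+1})\) is said to
be \emph{liftable} to the edge represented by \((v_i,\dots,v_{m+1})\),
for \(0\leq i\leq m\).

\begin{lemma}\label{lem-labels}
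The labels are positive integers, and those below a given vertex add up
to~\(d\). The label of an edge is at most that of any edge to which it
is liftable. The largest weight is \(|G_o|\), and no prime greater
than~\(d\) divides \(|G_o|\).
\end{lemma}

\begin{proof}
The label is the length of the orbit of \(v_{m+1}\) under the pointwise
stabilizer of \(v_0,\dots,v_m\). These orbits partition the neighbors
of~\(v_m\), and they can only grow when \(v_0,\dots,v_{i-1}\) are no
longer required to be fixed. A walk that visits every vertex has trivial
stabilizer, so its weight is \(|G_o|\). This weight is a product of
labels, each at most~\(d\).
\end{proof}

In~\cite{KPS}, bounded weights mean that the automaton group is finite.
The next proposition is the quantitative counterpart for curves.

\begin{proposition}\label{prop-weights}
If all weights of \(\otree(\Lambda)\) are at most~\(m\), then \(\nu\) is
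bounded in terms of \(n\) and~\(m\).
\end{proposition}

\begin{proof}
We have \([E:K]=|G_o|\leq m\), so the constant field \(k'\) of~\(E\) has
degree at most~\(m\) over~\(k\). The fields \(v(K)k'\), for \(v\in V\),
have genus at most~\(n\) and index at most~\(m\) in~\(E\). They
generate~\(E\), and at most \(m\) of them are needed to do so. Repeated
use of Proposition~\ref{prop-cast} bounds the genus of~\(E\).
Proposition~\ref{prop-aut} then bounds the order of
\(\Gb=\Gal(E/Fk')\), and this group is transitive on~\(V\).
\end{proof}

Let \(M\) be a normal subgroup of~\(G\). The \emph{quotient}
\(\Lambda_M\) has the orbits of \(M\) as its vertices, two distinct
orbits being adjacent when they contain adjacent vertices. It is a frame
for \(K_M/F\), where \(K_M\subseteq K\) is the fixed field of \(G_oM\).

\begin{lemma}\label{lem-quotient}
The valency of \(\Lambda_M\) is at most~\(d\), and
\((K_M/F,\Lambda_M)\) has size at most~\(n\). If the valency
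equals~\(d\), the labeled trees \(\otree(\Lambda_M)\) and
\(\otree(\Lambda)\) are isomorphic.
\end{lemma}

\begin{proof}
Every neighbor of the orbit \(Mv\) is the orbit of a neighbor of~\(v\),
which bounds the valency. Passing from \(K\) to \(K_M\) keeps the
constant field, and increases neither the genus nor the number of points
in a fibre.

If the valencies are equal, the projection is a bijection from the
neighbors of each \(v\) to those of~\(Mv\). It therefore induces a
\(G_o\)-equivariant bijection from the walks starting at~\(o\) to the
walks starting at~\(Mo\). The stabilizer of \(Mo\) is \(G_oM\), and \(M\)
acts trivially on~\(\Lambda_M\), so the orbits correspond.
\end{proof}

A frame is \emph{reduced} if every non-trivial normal subgroup of~\(G\)
lowers its valency.

\begin{proposition}\label{prop-reduced}
Every frame \(\Lambda\) has a reduced quotient \(\Lambda_M\) of the same
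valency, and \(\nu\) is bounded in terms of \(n\) and of the number
\(\nu'\) of vertices of~\(\Lambda_M\).
\end{proposition}

\begin{proof}
Take \(M\) maximal among the normal subgroups that preserve the valency.
The kernel of the action of \(G\) on~\(\Lambda_M\) contains \(M\) and has
the same orbits, so it equals~\(M\). The group of the quotient frame is
therefore \(G/M\), and this frame is reduced by the maximality of~\(M\).
The weights of \(\otree(\Lambda_M)\) are at most \(\nu'!\). By
Lemma~\ref{lem-quotient}, so are those of \(\otree(\Lambda)\), and
Proposition~\ref{prop-weights} applies.
\end{proof}

\section{Minimal normal subgroups and their orbits}\label{sec-normal}

In a reduced frame, induction on the valency will bound the number of
orbits of a non-trivial normal subgroup. We now study this situation.

\textbf{Throughout this section, \(N\) is a minimal normal subgroup
of~\(G\) with \(b\) orbits on~\(V\), and bounds may depend on \(n\)
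and~\(b\).}

Each orbit of \(N\) has \(\nu/b\) elements. The first lemma is a
familiar one (compare~\cite{PSV,BS}), and it holds for any normal
subgroup with \(b\) orbits.

\begin{lemma}\label{lem-generate}
Every ball of radius \(b-1\) meets every orbit of~\(N\). The orbit
\(No\) becomes a connected graph if two of its points are joined
whenever their distance in \(\Lambda\) is at most \(2b-1\). There is a
subgroup \(N_0\leq N\), transitive on~\(No\), which is generated by at
most \((n+1)^{2b}\) elements, each moving \(o\) by at most \(2b-1\).
\end{lemma}

\begin{proof}
The graph \(\Lambda_N\) has diameter less than~\(b\), and its paths lift
to \(\Lambda\) from any starting point. This gives the first claim. For
the second, take a path between two points of \(No\) and replace each of
its vertices by a nearest point of~\(No\).

For each \(v\in No\cap B(o,2b-1)\), choose \(s_v\in N\) with
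\(s_vo=v\), and let \(N_0\) be generated by these elements. If
\(g\in N_0\) and \(u\in No\) is within distance \(2b-1\) of~\(go\), then
\(u=gs_vo\) for some~\(v\). Transitivity now follows from the second
claim.
\end{proof}

\begin{proposition}\label{prop-factor}
If \(N\) is abelian, then \(\nu\) is bounded. If \(N\cong S^t\) for a
non-abelian simple group~\(S\), then \(\nu\) is bounded in terms of
\(n\), \(b\), and~\(|S|\).
\end{proposition}

\begin{proof}
Suppose that \(N\) is abelian, and let \(g\in G\) fix \(B(o,3b)\)
pointwise. For each generator \(s\) of~\(N_0\), the elements \(s\) and
\(gsg^{-1}\) of~\(N\) agree on \(B(o,b-1)\). This ball meets every orbit
of the abelian group~\(N\), so they agree everywhere. Thus \(g\)
commutes with~\(N_0\). As \(V=N_0\cdot B(o,b-1)\), it follows that
\(g=1\). So \(G_o\) acts faithfully on \(B(o,3b)\), the weights are
bounded, and Proposition~\ref{prop-weights} applies.

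Suppose that \(N\cong S^t\), and let \(r\) be the number of generators
of~\(N_0\). The coordinate projections restrict to at most \(|S|^r\)
distinct homomorphisms \(N_0\to S\). Hence
\(\nu\leq b|N_0|\leq b|S|^{|S|^r}\).
\end{proof}

To handle large simple groups, we use the adjacency operator of
\(\Lambda\) on~\(\R^V\). Its eigenspaces are \(G\)-invariant. Since \(N\)
is a minimal normal subgroup, it acts on each of them either trivially
or faithfully. We write \(D\) for the diameter of~\(\Lambda\).

\begin{lemma}\label{lem-support}
If some non-trivial element of \(G\) moves at most \(c\) vertices, then
\(\nu\) is bounded in terms of \(n\), \(b\), and~\(c\).
\end{lemma}

\begin{proof}
If this element centralizes~\(N\), its support is a union of orbits
of~\(N\), so \(\nu\leq bc\). Otherwise a commutator gives a non-trivial
\(h\in N\) that moves at most \(2c\) vertices. The rank of \(h-1\) on
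\(\R^V\) is at most \(2c\), so \(N\) acts faithfully on at most \(2c\)
eigenspaces. It acts trivially on at most \(b\) eigenspaces. A connected
graph has more than \(D\) distinct eigenvalues. Therefore \(D<b+2c\),
and \(\nu\leq(n+1)^D\) is bounded.
\end{proof}

The next two lemmas treat sets with a small boundary. They could be
replaced by the structure theorem of DeVos and Mohar~\cite{DM}, but what
we need has a short direct proof. The first uses another monotone
integer that can change only a few times.

\begin{lemma}\label{lem-grow}
For every \(c\geq1\) there is an integer \(\beta(n,c)\), computable from
\(n\) and~\(c\), with the following property. If some \(A\subseteq V\)
satisfies \(|\partial A|\leq c\) and \(\beta(n,c)\leq|A|\leq\nu/2\), then
some \(A'\subseteq V\) satisfies \(|\partial A'|\leq c\) and
\(\nu/4\leq|A'|\leq\nu/2\).
\end{lemma}

\begin{proof}
Put \(m_0=1\), \(m_{i+1}=c(n+1)^{m_i+1}+1\), and \(\beta(n,c)=m_c\). For
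\(0\leq i\leq c\), let \(\kappa_i\) be the least value of
\(|\partial A''|\) over the sets with \(m_i\leq|A''|\leq\nu/2\). Then
\(1\leq\kappa_0\leq\dots\leq\kappa_c\leq c\), so
\(\kappa_i=\kappa_{i+1}\) for some \(i<c\). Call this value \(\kappa\),
and write \(m=m_i\). Choose \(A'\) as large as possible subject to
\(m_{i+1}\leq|A'|\leq\nu/2\) and \(|\partial A'|\leq\kappa\).

Suppose that \(|A'|<\nu/4\). At most \(c\) vertices outside \(A'\) have a
neighbor in~\(A'\). By the definition of \(m_{i+1}\), the set \(A'\)
therefore contains a ball \(B(v,m+1)\). The elements of \(G\) that move
\(v\) by at most~1 generate~\(G\), so one of them satisfies
\(gA'\neq A'\). The set \(A'\cap gA'\) contains \(B(v,m)\), which has at
least \(m\) vertices. Hence \(|\partial(A'\cap gA')|\geq\kappa\), and
submodularity gives
\[
|\partial(A'\cup gA')|\leq
|\partial A'|+|\partial(gA')|-|\partial(A'\cap gA')|\leq\kappa.
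\]
Since \(|A'|<|A'\cup gA'|\leq\nu/2\), this contradicts the choice
of~\(A'\).
\end{proof}

\begin{lemma}\label{lem-cut}
Suppose that \(N\cong S^t\) is non-abelian and that some
\(A\subseteq V\) satisfies \(|\partial A|\leq c\) and
\(\beta(n,c)\leq|A|\leq\nu/2\). Then \(\nu\) is bounded in terms of
\(n\), \(b\), and~\(c\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-grow}, we may assume that \(\nu/4\leq|A|\leq\nu/2\).

We first show that the graph is long, by the path-counting argument
behind the expansion bounds for vertex-transitive graphs
(see~\cite{BaSz}). Join each ordered pair of vertices by a uniformly
random shortest path. By transitivity, the expected number of paths
through a given vertex is at most \(\nu(D+1)\). At least \(\nu^2/8\)
paths lead from \(A\) to its complement, and each passes through one of
at most \(c\) fixed vertices. Hence \(\nu\leq8c(D+1)\). We may therefore
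assume that \(r=\lfloor D/10\rfloor\geq1\), and then \(\nu\leq160cr\).

Let \(\mu\) be the second largest eigenvalue of~\(\Lambda\), with
eigenspace \(\mathcal E\). We bound \(\dim\mathcal E\) by deleting a few
vertices, in the spirit of~\cite{JTYZZ}. There is a radius \(j\) with
\(2r<j\leq3r\) for which the spheres have at most \(\nu/r\leq160c\)
vertices. A maximal family of disjoint balls of radius~\(r\) has at most
\(160c\) members, and the balls of radius \(2r\) with the same centers
cover~\(V\). Let \(T\) be the union of the spheres of radius~\(j\) about
these centers. Then \(|T|\leq(160c)^2\), and each component of
\(\Lambda-T\) lies in a ball of radius \(j-1\).

Let \(\rho_i\) be the spectral radius of the subgraph induced on a ball
of radius~\(i\). The Perron--Frobenius theorem gives
\(\rho_{j-1}<\rho_j\). Since \(D\geq2j+2\), there are two disjoint balls
of radius~\(j\) with no edge between them, so \(\rho_j\leq\mu\) by
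interlacing. Thus \(\mu\) is not an eigenvalue of \(\Lambda-T\). A
function in \(\mathcal E\) that vanishes on~\(T\) must then be zero, and
so \(\dim\mathcal E\leq(160c)^2\).

If \(N\) acts faithfully on~\(\mathcal E\), then \(|S|\) is bounded by
Proposition~\ref{prop-simple}(i), and Proposition~\ref{prop-factor}
bounds~\(\nu\).

Otherwise \(N\) acts trivially on~\(\mathcal E\). Choose
\(f\in\mathcal E\) with \(\max f=\max|f|=1\). Since \(f\) has mean zero,
it takes a negative value, so it changes by at least \(1/b\) along some
edge of~\(\Lambda_N\). That edge is the image of at least \(\nu/b\) edges
of~\(\Lambda\). Hence
\[
(d-\mu)\,\nu\ \geq\ (d-\mu)\|f\|^2
=\sum_{\text{edges }\{u,v\}}(f(u)-f(v))^2\ \geq\ \nu/b^3 .
\]
On the other hand, the test function \(\mathbf 1_A-|A|/\nu\) shows that
\(d-\mu\leq8c/\nu\). So \(\nu\leq8cb^3\).
\end{proof}

\section{Main result}\label{sec-main}

We now use the assumption on the genus of \(K\) to study the inertia
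groups. We begin with fibres having few points, where the arithmetic of
\(k\) gives a bound directly. We then show that in characteristic zero
every other case is covered by Section~\ref{sec-normal}.

\subsection{Fibres with few points}

The following lemma compares leading coefficients along the frame. A
comparison of this kind at infinity underlies the degree bound
of~\cite{BKP}.

\begin{lemma}\label{lem-fibre}
Suppose that \(c_w\leq c\) for some \(w\in W(\kb)\). In characteristic
zero, \(\nu\) is bounded in terms of \(n\) and~\(c\). If \(k\) is finite,
the prime divisors of \(|G|\) are bounded in terms of \(n\) and~\(c\).
\end{lemma}

\begin{proof}
We may assume that \(\nu\geq2c\). By~\eqref{eq-few}, the point \(w\) has
at most \(4n+4\) conjugates over~\(k\). Above each of them lie at most
\(c\) points of~\(X\) and at most \(nc\) points of~\(Z\). So there is an
extension \(k'/k\) of bounded degree over which all points of \(X\) and
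\(Z\) above~\(w\) are rational.

Fix a point \(x_0\) of \(X\) above~\(w\). For each point \(x\)
above~\(w\), choose a uniformizer \(\pi_x\in Kk'\) and put
\[
a_x=(n!)^c\,e_x/e_{x_0}.
\]
By~\eqref{eq-ratio} and the connectedness of~\(\Lambda\), the \(a_x\) are
bounded positive integers. For \(v\in V\) in the \(I\)-orbit
corresponding to~\(x\), put \(y_v=v(\pi_x)^{a_x}\in E\kb\), where \(v\)
is extended \(\kb\)-linearly. At the chosen place above~\(w\), the
valuation of \(y_v\) is \(a_x|I|/e_x\), which does not depend on~\(v\).

Let \((u,v)\) be an arc, with \(u\) and \(v\) in the orbits corresponding
to \(x\) and~\(x'\). The residue of \(y_u/y_v\) is the value of
\((p_1^*\pi_x)^{a_x}/(p_2^*\pi_{x'})^{a_{x'}}\) at a \(k'\)-rational
point of~\(Z\), so it lies in~\(k'\). By connectedness, the residue of
\(y_u/y_v\) lies in \(k'\) for all \(u,v\in V\).

Let \(m\) be the largest divisor of \(e_{x_0}\) that is invertible
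in~\(k\), and take \(v\) in the orbit corresponding to~\(x_0\). The tame
character of \(I\) has as its image the group of all \(|I|\)-th roots of
unity in~\(\kb\). As \(v(\pi_{x_0})\) has valuation \(|I|/e_{x_0}\),
there is a \(\gamma\in I\) for which the residue of
\(\gamma v(\pi_{x_0})/v(\pi_{x_0})\) is a primitive \(m\)-th root of
unity~\(\zeta\). Taking \(u=\gamma v\), we get
\(\zeta^{a_{x_0}}\in k'\). Hence \(m\) is bounded.

Finally, \((n!)^c\,\nu=e_{x_0}\sum_xa_x\). In characteristic zero we have
\(e_{x_0}=m\), so \(\nu\) is bounded. In characteristic \(p\leq n\), the
quotient \(e_{x_0}/m\) is a power of~\(p\), so the prime divisors of
\(\nu\) are bounded. By Lemma~\ref{lem-labels}, so are those of
\(|G|=\nu|G_o|\).
\end{proof}

\subsection{Bounding the degree}

\begin{proposition}\label{prop-drop}
Let \(N\) be a minimal normal subgroup of~\(G\) that is contained
in~\(\Gb\) and has \(b\) orbits on~\(V\). Then \(\nu\) is bounded in
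terms of \(n\) and~\(b\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-factor}, we may assume that \(N\cong S^t\) is
non-abelian, and it is enough to bound either \(|S|\) or~\(\nu\). If
\(k\) is finite, some fibre has at most \(n\) points, so
Lemma~\ref{lem-fibre} and Proposition~\ref{prop-simple}(ii)
bound~\(|S|\). Assume that \(k\) has characteristic zero.

Call an arc \((u,v)\) \emph{critical} for~\(w\) if \(u\) and \(v\) have
different stabilizers in~\(I_w\). Its orbit is then a ramification point
of \(p_1\) or of~\(p_2\). The curve \(Z_{\kb}\) has at most \(n\)
components, each of bounded genus by Proposition~\ref{prop-cast}. By the
Riemann--Hurwitz formula, the number of orbits of critical arcs, summed
over all~\(w\), is at most some bounded integer \(R\geq1\).

This has two consequences. First, by~\eqref{eq-ratio}, the lengths of two
orbits of \(I_w\) on~\(V\) differ by a factor of at most~\(n^R\). Second,
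at a branch point without critical arcs all orbits have the same length,
so that \(c_w\leq\nu/2\). By~\eqref{eq-few}, the map \(X\to W\) thus has
at most \(R+4n+4\) branch points.

Call a branch point \(w\) \emph{long} if all orbits of \(I_w\) on~\(V\)
have length at least~12, and \emph{short} otherwise. A short point has at
most \(c=12Rn^{R+1}\) critical arcs. Put \(\beta=\beta(n,c)\).

Let \(w\) be short and let \(h\in I_w\) be non-trivial. Every edge of
\(\partial\Fix(h)\) gives a critical arc, so \(|\partial\Fix(h)|\leq c\).
If \(h\) moves at most \(\beta\) vertices, Lemma~\ref{lem-support}
bounds~\(\nu\). If \(h\) moves more than \(\beta\) vertices and fixes more
than \(\beta\) vertices, then Lemma~\ref{lem-cut} bounds~\(\nu\), when
applied to the smaller of these two sets. We may therefore assume that
every such \(h\) fixes at most \(\beta\) vertices. The orbit-counting
lemma then gives
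\[
0\leq c_w-\nu/|I_w|\leq\beta\qquad\text{for every short }w.
\]
Let \(\ell\) be the number of long points, and put
\[
\chi=2g(W)-2+\ell+\sum_{w\text{ short}}\Bigl(1-\frac1{|I_w|}\Bigr).
\]
The Riemann--Hurwitz formula for \(X\to W\) becomes
\begin{equation}\label{eq-rh}
\nu\chi=\sum_{w\text{ long}}c_w+\varepsilon,
\qquad\text{where }-2\leq\varepsilon\leq2n+(R+4n+4)\beta .
\end{equation}

Suppose first that \(\chi>0\). Hurwitz's classical estimate gives
\(\chi\geq1/42\). We also have \(\chi\geq\ell/6\), because
\(\chi\geq1/6\) if \(\ell=1\), \(\chi\geq1/2\) if \(\ell=2\), and
\(\chi\geq\ell-2\) in general. The sum in~\eqref{eq-rh} is then at most
\(\ell\nu/12\leq\nu\chi/2\). So \(\nu\leq84\varepsilon\).

Suppose next that \(\chi\leq0\) and \(\ell>0\). By~\eqref{eq-rh}, a long
point satisfies \(c_w\leq2\), and Lemma~\ref{lem-fibre} bounds~\(\nu\).

Suppose finally that \(\chi\leq0\) and \(\ell=0\). Then
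\(2g(E\kb)-2=|\Gb|\chi\leq0\). In characteristic zero, a finite group of
automorphisms of a curve of genus at most~1 is solvable or isomorphic to
\(\mathrm{Alt}(5)\). Since \(N\leq\Gb\), we get \(|S|=60\).
\end{proof}

\begin{theorem}\label{thm-frames}
The degree of a framed extension of size at most~\(n\) is bounded by a
computable function of~\(n\).
\end{theorem}

\begin{proof}
Fix \(n\). We construct a bound by induction on the sum \(d\leq n\) of
the labels below a vertex of the orbit tree. If \(d=0\), then \(\nu=1\).

Let \(d\geq1\). By Proposition~\ref{prop-reduced}, it suffices to treat
reduced frames. The group \(\Gb\) is transitive, hence non-trivial, so it
contains a minimal normal subgroup \(N\) of~\(G\). The frame
\(\Lambda_N\) has size at most~\(n\) and valency less than~\(d\). The
induction hypothesis bounds its number of vertices, which is the number
of orbits of~\(N\). Proposition~\ref{prop-drop} then bounds~\(\nu\).
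\end{proof}

\subsection{Computing intersections and common composites}

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
Suppose that \(F=K_1\cap K_2\) is transcendental over~\(k_0\), so that
\(L/F\) is finite. Let \(E\) be its Galois closure, and let \(k\) and
\(k'\) be the constant fields of \(L\) and~\(E\). Lemma~\ref{lem-frame}
gives a connected invariant graph of valency less than \(2n\) on the
\(F\)-embeddings of \(L\) in~\(E\).

The normal subgroup \(\Gal(E/Fk')\) has \(b=[Fk:F]\leq n\) orbits on
these embeddings, and the orbit of the inclusion consists of the
\(Fk\)-embeddings. By Lemma~\ref{lem-generate}, joining the points of
this orbit at distance at most \(2b-1\) gives a frame for \(L/Fk\). Its
size is at most \((2n+1)^{2n}\). Theorem~\ref{thm-frames} bounds
\([L:Fk]\), and hence \([L:F]\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-algo}]
Write \(L\) as the function field of a plane curve over~\(k_0\). The
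degree of this curve bounds both the genus and the degree of the constant
field, so a suitable \(n\) can be computed.

Consider the graph on the \(k_0\)-embeddings of \(L\) in an algebraic
closure \(\bar L\), in which two embeddings are adjacent if they agree on
\(K_1\) or on~\(K_2\). Let \(V\) be the component of the inclusion. It
can be explored by factoring polynomials over successive finite
extensions. We stop when it is exhausted, or when more than \(C(n)\)
vertices have been found.

All elements of \(V\) fix \(F=K_1\cap K_2\). If \(|V|>C(n)\), then \(F\)
is algebraic over~\(k_0\) by Theorem~\ref{thm-zero}. In that case \(F\)
is the intersection of the constant fields of \(K_1\) and~\(K_2\), which
is computed by absolute factorization and linear algebra.

Otherwise, let \(y_1,\dots,y_s\) generate \(L\) over~\(k_0\), and let
\(F'\) be generated over \(k_0\) by the coefficients of
\[
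\prod_{v\in V}\bigl(U_0-U_1v(y_1)-\dots-U_sv(y_s)\bigr).
\]
Both groups \(\Gal(\bar L/K_i)\) preserve~\(V\), so \(F'\subseteq F\).
Every \(F'\)-embedding of \(L\) in \(\bar L\) sends the factor given by
the inclusion to another factor, so it belongs to~\(V\) and fixes~\(F\).
Hence \(F'=F\).

For a quadrant model with step polynomial~\(P\), take \(k_0=\Q(P)\),
\(L=\Q(x,y)\), \(K_1=k_0(x)\), and \(K_2=k_0(y)\). Its orbit is
\(\{(v(x),v(y)):v\in V\}\), and \(n\) can be chosen in terms of the
length of the longest step.
\end{proof}

\begin{proposition}\label{prop-finitefield}
Let \(X\) be a geometrically connected curve of genus at most~\(n\) over
a finite field \(k\) with at most \(n\) elements. For \(i=1,2\), let
\(f_i\colon X\to X_i\) be a separable map of degree at most~\(n\), and put
\(K_i=f_i^*k(X_i)\). Suppose that some non-empty set \(\Sigma\) of at most
\(n\) points of \(X(\kb)\) is a union of fibres of~\(f_1\) and also a
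union of fibres of~\(f_2\). Then either \(K_1\cap K_2=k\), or
\(K_1\cap K_2\) defines a map \(X\to W\) of bounded degree for which
\(\Sigma\) is a union of fibres.
\end{proposition}

\begin{proof}
Put \(K=k(X)\), and suppose that \(F=K_1\cap K_2\neq k\). If \(K/F\) were
inseparable, we would have \(F\subseteq K^p\), where \(p\) is the
characteristic. Since \(K_i\cap K^p=K_i^p\), this would give \(F=F^p\),
which is impossible. So Lemma~\ref{lem-frame} provides a frame.

Above any \(w\in W(\kb)\), adjacent orbits of \(I_w\) correspond to
points with the same image under \(f_1\) or under~\(f_2\). As the frame
is connected, \(\Sigma\) is a union of fibres of \(X\to W\). The framed
extension thus has size at most~\(2n\), and Theorem~\ref{thm-frames}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Write \(f=f_1^{p^{a_1}}\) and \(g=f_2^{p^{a_2}}\), where the
\(f_i\in\F_q[x]\) have non-zero derivatives. A common composite of \(f\)
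and \(g\) lies in \(\F_q(f_1)\cap\F_q(f_2)\). Apply
Proposition~\ref{prop-finitefield} with \(\Sigma=\{\infty\}\). By
L\"uroth's theorem, the intersection is \(\F_q(h)\) for some \(h\) of
bounded degree. Since \(\{\infty\}\) is a fibre of~\(h\), we may take
\(h\) to be a polynomial, and it is then a polynomial in each~\(f_i\). So
\(h^{p^{a_1+a_2}}\) is a common composite of \(f\) and \(g\) whose degree
is bounded in terms of \(n\) and~\(q\).
\end{proof}

\begin{remark}
In positive characteristic we do not know how to remove the assumption
on~\(\Sigma\) from Proposition~\ref{prop-finitefield}. The case analysis
based on~\eqref{eq-rh} requires tame ramification, so our proof does not
settle the intersection problem for arbitrary curves over finite fields.
\end{remark}

We end with an example showing that the constant field must enter the
bounds, both for the index and for the weights of the orbit tree. Let
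\(\zeta\) be a primitive \(m\)-th root of unity, and put \(k=\Q(\zeta)\),
\(L=k(y)\), and \(x=y^2+1\). The subfields \(K_1=k(x+1/x)\) and
\(K_2=k(x+\zeta/x)\) have index~4 in a field of genus~0, yet their
intersection has index~\(4m\). The Galois closure contains the square
roots of all the \(\zeta^ix-1\), so the largest weight is at least
\(2^{m-1}\).

\begin{thebibliography}{99}

\bibitem{BaSz} L.~Babai and M.~Szegedy, \emph{Local expansion of
symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem{BS} M.~Barbieri and P.~Spiga, \emph{On the number of generators
of groups acting arc-transitively on graphs}, arXiv:2405.13603.

\bibitem{BWZ} R.~M. Beals, J.~L. Wetherell, and M.~E. Zieve,
\emph{Polynomials with a common composite}, Israel J. Math. \textbf{174}
(2009), 93--117.

\bibitem{BH} P.~Bonnet and C.~Hardouin, \emph{A Galois structure on the
orbit of large steps walks in the quadrant}, preprint, 2024.

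\bibitem{BBM} A.~Bostan, M.~Bousquet-M\'elou, and S.~Melczer,
\emph{Counting walks with large steps in an orthant}, J. Eur. Math. Soc.
\textbf{23} (2021), 2221--2297.

\bibitem{Bu} M.~Buchacher, \emph{Separating variables in bivariate
polynomial ideals: the local case}, preprint, 2024.

\bibitem{BKP} M.~Buchacher, M.~Kauers, and G.~Pogudin, \emph{Separating
variables in bivariate polynomial ideals}, Proceedings of ISSAC 2020,
54--61.

\bibitem{DM} M.~DeVos and B.~Mohar, \emph{Small separations in vertex
transitive graphs}, arXiv:1110.4885.

\bibitem{Fried} M.~Fried, \emph{Poncelet correspondences: finite
correspondences; Ritt's theorem; and the Griffiths--Harris configuration
for quadrics}, J. Algebra \textbf{54} (1978), 467--493.

\bibitem{GT} R.~M. Guralnick and J.~G. Thompson, \emph{Finite groups of
genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{JTZ} R.~Jiang, J.~Tavakoli, and Y.~Zhao, \emph{An upper bound
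and finiteness criteria for the Galois group of weighted walks with
rational coefficients in the quarter plane}, C. R. Math. Acad. Sci. Paris
\textbf{359} (2021).

\bibitem{JTYZZ} Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao,
\emph{Equiangular lines with a fixed angle}, Ann. of Math. \textbf{194}
(2021), 729--743.

\bibitem{KPS} I.~Klimann, M.~Picantin, and D.~Savchuk, \emph{A connected
3-state reversible Mealy automaton cannot generate an infinite Burnside
group}, arXiv preprint, September 2014.

\bibitem{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes
elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996),
437--449.

\bibitem{Parent} P.~Parent, \emph{Bornes effectives pour la torsion des
courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math.
\textbf{506} (1999), 85--116.

\bibitem{PSV} C.~E. Praeger, P.~Spiga, and G.~Verret, \emph{Bounding the
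size of a vertex-stabiliser in a finite vertex-transitive graph},
arXiv:1102.1543.

\bibitem{St73} H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe
eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I,
II}, Arch. Math. \textbf{24} (1973), 527--544 and 615--631.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic function fields and codes},
2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
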